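\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defns}[theorem]{Definitions}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title[Simplicity and the word problem]{Simplicity and the word problem for Noetherian algebras}
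\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a Noetherian domain, specified by finitely many generators in a fixed computable division ring, is simple. For Noetherian algebras specified by finite presentations, we show that the uniform word problem is unsolvable and that the properties of being prime, semiprime or a domain are undecidable. So is simplicity, if an identity element is not required. All the examples are finitely presented and have finite Gelfand--Kirillov dimension. In the other direction, we prove that each individual finitely presented Noetherian algebra of finite Gelfand--Kirillov dimension has solvable word problem.
\end{abstract}

\maketitle

\section{Introduction}
The usual proof that the Weyl algebra $A_1(\Q)$ is simple is an algorithm: repeated commutators with the generators turn any non-zero element into a non-zero scalar. Arguments of this kind have been developed into simplicity criteria for many constructions of Noetherian rings, among them differential operator rings and skew Laurent polynomial rings \cite[1.8.4, 1.8.5]{McCR}. For the ambiskew polynomial ring $R(A,\alpha,v,\rho)$ in characteristic $0$, Jordan and Wells \cite[Theorem 3.10]{JW} show that simplicity is equivalent to two explicit conditions on $v$ together with the $\alpha$-simplicity of $A$. Each of these criteria leaves a question of the same kind about the coefficient ring. Here we ask whether there can be an effective test for the simplicity of Noetherian algebras in general, and what else can be decided about them. Throughout, Noetherian means right and left Noetherian.

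For arbitrary finitely presented algebras little can be decided. The word problem is unsolvable, by the theorem of Markov and Post on semigroups, and Bokut \cite{Bok} proved an analogue of the Adian--Rabin theorem. Even an algebra with a finite Gr\"obner basis can have an unsolvable zero-divisor problem \cite{IM}. These results encode computations in words and do not produce Noetherian algebras. For the familiar classes of Noetherian algebras the results go the other way. Ideal membership and primeness are decidable for affine commutative algebras over $\Q$ \cite{Sei}, and Gr\"obner bases decide ideal membership in Weyl algebras, enveloping algebras and their relatives \cite{KW}. Baur \cite{Baur} showed that every recursively presented commutative Noetherian ring has solvable word problem.

We shall see that Baur's theorem has a broad noncommutative extension. By Theorem~\ref{wp}, a finitely presented Noetherian algebra has solvable word problem whenever it satisfies the descending chain condition on prime ideals, and in particular whenever it has finite Gelfand--Kirillov dimension. This also extends, for Noetherian algebras, Kuznetsov's theorem \cite{Kuz} that simplicity forces the word problem to be solvable.

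Our main results, Theorems~\ref{main1} and \ref{main2}, show that the other positive results do not extend. They concern finitely presented Noetherian $\Q$-algebras of finite Gelfand--Kirillov dimension, and they imply that there is no algorithm to decide
\begin{enumerate}
\item from a finite set of generators in a fixed computable division ring, whether such an algebra is simple;
\item from a finite presentation, whether such an algebra is prime, whether it is semiprime, or whether it is a domain;
\item from a finite presentation, whether a given element is zero;
\item from a finite presentation as an algebra in which no identity element is required, whether it is simple.
\end{enumerate}
By (3), the algorithm in Theorem~\ref{wp} cannot be computed from the presentation. To our knowledge, none of these problems has previously been shown to be unsolvable for Noetherian algebras. One natural variant is not settled here, namely simplicity for algebras that are required to have an identity and are specified by a presentation. Remark~\ref{open} explains why our examples do not reach it.

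The source of undecidability is Hilbert's tenth problem, which enters through commuting Euler operators much as it does in work on differential equations \cite{DL}. We take an iterated skew Laurent polynomial ring $T$, in which a lattice $\Z^r$ acts by translation on indeterminates $h_1,\ldots,h_r$, and invert a polynomial $g(h_1,\ldots,h_r)$. The resulting ring is always simple and Noetherian, but the module supported on the integer points is destroyed precisely when $g$ has an integer zero.

The difficulty is to convert this statement about a module into one about two-sided ideals without losing the Noetherian condition. The classical tool is the idealizer. However, the work of Rogalski \cite{Rog}, Sierra \cite{Sie} and, closest to our setting, Reynolds \cite{Rey} shows that the idealizer of a point is Noetherian on both sides only if every hypersurface contains just finitely many points of its orbit. This fails for the integer points. We therefore replace the ideal of the point by a syzygy from the middle of its Koszul resolution. Then only subvarieties of about half the ambient dimension need to meet the orbit finitely, and this can be arranged by adjoining multiplicative coordinates on which $g$ does not depend.

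Section 3 treats the word problem. The localizations of $T$ are studied in Section 4, and the passage from modules to algebras in Section 5. The main theorems are proved in Section 6, and Section 7 contains further examples.

\section{Preliminaries}
\begin{defns}
Algebras have an identity element unless we say otherwise. Let $\F$ be a computable field, such as $\Q$, let $X$ be a finite set and let $A$ be a factor of the free algebra $\F\langle X\rangle$. A subset of $A$ is {\it recursive}, or {\it recursively enumerable}, if its inverse image in $\F\langle X\rangle$ is. The algebra $A$ is {\it recursively presented} if $\{0\}$ is recursively enumerable, and it has {\it solvable word problem} if $\{0\}$ is recursive. Finitely presented algebras are recursively presented. In a recursively presented algebra, if an element lies in the right, left or two-sided ideal generated by a given finite set then a search will find an expression that shows this.

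A property is {\it undecidable} for a class of finitely presented algebras if no algorithm decides it correctly for all finite presentations of algebras in the class. Nothing is required of the algorithm on other inputs. The {\it uniform word problem} for the class asks for an algorithm, in the same sense, whose input is a presentation and an element and which decides whether the element is zero.
\end{defns}

We need two results from number theory. The first is the theorem of Davis, Putnam, Robinson and Matiyasevich; see \cite{Dav}.

\begin{theorem}\label{dprm}
For each recursively enumerable set $\HH\subseteq\N$ there is a polynomial $\Phi\in\Z[y,y_1,\ldots,y_l]$ such that, for $e\in\N$, $e\in\HH$ if and only if $\Phi(e,y_1,\ldots,y_l)$ has a zero in $\Z^l$.
\end{theorem}

The second is the finiteness theorem for unit equations; see \cite[Theorem 1.1]{ESS}.

\begin{theorem}\label{unit}
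Let $G$ be a finitely generated subgroup of $\Q^*$ and let $c_1,\ldots,c_l\in\Q^*$. The equation $c_1x_1+\ldots+c_lx_l=1$ has only finitely many solutions in $G^l$ for which no non-empty subsum of the left hand side vanishes.
\end{theorem}

Finite presentability is known to be a Morita invariant \cite{AAZ}. We require the following effective form of this.

\begin{lemma}\label{corner}
Let $\Lambda$ be an algebra given by a finite presentation with generating set $X$. Suppose given an idempotent $\eta$ and elements $u_i\in(1-\eta)\Lambda\eta$ and $v_i\in\eta\Lambda(1-\eta)$, $1\leq i\leq l$, with $\sum u_iv_i=1-\eta$. Put $u_0=v_0=\eta$. From these data one can compute a finite presentation of $\eta\Lambda\eta$ on the generators $v_ixu_j$, where $x\in X\cup\{1\}$ and $0\leq i,j\leq l$.
\end{lemma}
\begin{proof}
As $\sum_{i=0}^lu_iv_i=1$, the linear map $\iota:\Lambda\to M_{l+1}(\eta\Lambda\eta)$ given by $\iota(\lambda)=(v_i\lambda u_j)$ is multiplicative. It sends $\eta$ to the matrix unit $E_{00}$.

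Define an algebra $\Gamma$ as follows. Its generators are the entries of matrices $\iota'(x)$ of size $l+1$, one for each $x\in X\cup\{1\}$. We first impose the relations $\iota'(1)\iota'(x)=\iota'(x)\iota'(1)=\iota'(x)$ for these $x$, and the defining relations of $\Lambda$ with $\iota'(1)$ in the role of $1$. Then $\iota'$ extends to a multiplicative linear map on $\Lambda$. We next impose the relations
\[\iota'(\eta)=E_{00}\quad\text{and}\quad\iota'(x)_{ij}=\iota'(v_ixu_j)_{00}.\]
All these relations hold for $\iota$, so there is a homomorphism $\phi:\Gamma\to\eta\Lambda\eta$ that carries $\iota'$ to $\iota$. The map $\psi:\eta\Lambda\eta\to\Gamma$, $\psi(\lambda)=\iota'(\lambda)_{00}$, is a homomorphism by the first displayed relation and is surjective by the second. As $\phi\psi=\id$, both maps are isomorphisms.
\end{proof}

\section{The word problem}
Throughout this section $A$ is a recursively presented Noetherian algebra, with finite generating set $X$, over a computable field.

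\begin{lemma}\label{gens}
There is an algorithm which, given $a\in A$, finds a finite set $Y(a)$ that generates $AaA$ as a right ideal.
\end{lemma}
\begin{proof}
Let $Y_l$ be the set of elements $wa$, where $w$ is a word in $X$ of length at most $l$. As $A$ is right Noetherian, $Y_{l+1}\subseteq Y_lA$ for some $l$. A search, conducted in parallel for all $l$, finds such an $l$. Then $Y_lA$ is stable under left multiplication by $X$, and so is equal to $AaA$.
\end{proof}

\begin{lemma}\label{primecase}
Suppose that $A$ is prime and satisfies the descending chain condition on prime ideals. If every non-zero ideal of $A$ is recursive then $A$ has solvable word problem.
\end{lemma}
\begin{proof}
It suffices to show that $A\backslash\{0\}$ is recursively enumerable. If $A$ is simple this holds because $a\neq0$ if and only if $1\in AaA$. Otherwise let $P$ be minimal among the non-zero prime ideals, fix $0\neq b\in P$ and let $\Sigma=\{b\}\cup(A\backslash P)$. This is a recursively enumerable set of non-zero elements, and it meets every non-zero prime ideal.

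We claim that $a\neq0$ if and only if there exist $s_1,\ldots,s_m\in\Sigma$ such that
\begin{equation}\label{cert}
(As_1A)(As_2A)\ldots(As_mA)\subseteq AaA.
\end{equation}
The product is non-zero because $A$ is prime. Conversely, as $A$ is Noetherian, every non-zero ideal contains a product of non-zero prime ideals, and each of these contains an element of $\Sigma$. This proves the claim. The left hand side of \eqref{cert} is generated as a right ideal by the finite set $Y(s_1)Y(s_2)\ldots Y(s_m)$, which can be computed by Lemma~\ref{gens}. Thus, when \eqref{cert} holds, a search will confirm it.
\end{proof}

\begin{lemma}\label{nonprime}
Suppose that $A$ is non-zero and not prime. If every non-zero ideal of $A$ is recursive then $A$ has solvable word problem.
\end{lemma}
\begin{proof}
Choose a non-zero ideal $U$ whose right annihilator $P$ is maximal among the right annihilators of non-zero ideals. Then $P$ is prime, and hence non-zero. The torsion submodule $U'$ of the right $A/P$-module $U$ is an ideal of $A$. It is finitely generated as a left ideal so, by the Ore condition, it is annihilated on the right by a single regular element of $A/P$. By the maximality of $P$, $U'=0$.

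A finitely generated torsion-free module over a prime Noetherian ring embeds in a free module of finite rank \cite[Proposition 7.19]{GW}. Fix an embedding $\phi:U\to(A/P)^l$ of right modules, generators $u_i$ of $U_A$, and expressions for the finitely many elements $\phi(u_i)$. Given $a\in A$, first decide whether $a\in U$. If not then $a\neq0$. If so, search for an expression $a=\sum u_ia_i$. Then $a=0$ if and only if $\sum\phi(u_i)a_i=0$, and this can be decided because $P$ is recursive.
\end{proof}

\begin{theorem}\label{wp}
Let $A$ be a finitely generated, recursively presented Noetherian algebra over a computable field. If $A$ satisfies the descending chain condition on prime ideals, in particular if $\GK A<\infty$, then every ideal of $A$ is recursive. Thus $A$ has solvable word problem.
\end{theorem}
\begin{proof}
Suppose not, and let $I$ be maximal among the ideals that are not recursive. As $I$ is finitely generated, $A/I$ is recursively presented. It contradicts Lemma~\ref{primecase} or Lemma~\ref{nonprime}. If $\GK A<\infty$ then the lengths of chains of prime ideals are bounded by $\GK A$; see \cite[Corollary 3.16]{KL}.
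\end{proof}

\section{Simple localizations}
For the rest of the paper the base field is $\Q$.

\begin{notn}
Fix $r\geq1$, and let $s=r+4$ and $n=r+s=2r+4$. Choose distinct prime numbers $q_{ij}$, $1\leq i\leq s$, $1\leq j\leq r$. Let
\[C=\Q[h_1,\ldots,h_r,t_1^{\pm1},\ldots,t_s^{\pm1}]\]
and let $\alpha_1,\ldots,\alpha_r$ be the commuting automorphisms of $C$ such that
\[\alpha_j(h_l)=h_l+\delta_{jl}\quad\text{and}\quad\alpha_j(t_i)=q_{ij}t_i.\]
Let $T=C[z_1^{\pm1};\alpha_1]\ldots[z_r^{\pm1};\alpha_r]$, where the $z_j$ commute. In multi-index notation, $z^mc=\alpha^m(c)z^m$ for $m\in\Z^r$ and $c\in C$. The algebra $T$ is a finitely presented Noetherian domain. Its division ring of fractions $D$ is computable, because elements of $T$ have a normal form and common denominators can be found by search.

For $0\neq g\in\Q[h_1,\ldots,h_r]$, the multiplicative set generated by the elements $\alpha^m(g)$, $m\in\Z^r$, is invariant under each $\alpha_j$. It is therefore a right and left Ore set in $T$. We denote the localizations of $C$ and $T$ at this set by $C(g)$ and $T(g)$. Thus $T(g)=\bigoplus_mC(g)z^m$, and $T(1)=T$.

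For $m\in\Z^r$, let $\pi(m)\in(\Q^*)^s$ have $i$th coordinate $\prod_jq_{ij}^{m_j}$. Let $\m_m$ be the maximal ideal of $C$ at the point $(m,\pi(m))$ and let $k_m=C/\m_m$. Then $\alpha^m(\m_0)=\m_{-m}$. The image of $\alpha^m(g)$ in $k_0$ is $g(m)$, so
\begin{equation}\label{switch}
k_0\otimes_CC(g)=\begin{cases}0&\text{if }g\text{ has a zero in }\Z^r,\\ k_0&\text{otherwise.}\end{cases}
\end{equation}
\end{notn}

\begin{lemma}\label{Tg}
The algebra $T(g)$ is a simple Noetherian domain with $\GK T(g)\leq r(r+1)+n$. It is presented by adding, to a presentation of $T$, a generator $w$ and the relations $wg=gw=1$.
\end{lemma}
\begin{proof}
Being an Ore localization of $T$, $T(g)$ is a Noetherian domain. A homomorphism from $T$ that inverts $g$ inverts each $\alpha^m(g)=z^mgz^{-m}$, and this gives the presentation.

Let $U$ be a non-zero ideal of $T(g)$. Commutation with $h_j$ acts on $C(g)z^m$ as the scalar $-m_j$, so $U$ is graded. Hence $U\cap C$ is non-zero, and it is invariant under each $\alpha_j$. The spaces $\Q[h_1,\ldots,h_r]t^a$, $a\in\Z^s$, are generalized eigenspaces of $\alpha_1$ for distinct eigenvalues. Therefore $U$ meets one of them, and so contains a non-zero polynomial in $h_1,\ldots,h_r$. Applying the operators $\alpha_j-\id$ we obtain a non-zero scalar. Thus $T(g)$ is simple.

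A product of at most $l$ of the generators $h_j,t_i^{\pm1},z_j^{\pm1},w$ has the form $cz^m$, where $c\in C(g)$ and $m\in[-l,l]^r$. Let $\Delta$ be the product of the elements $\alpha^{m'}(g)^l$ over all integer points $m'\in[-l,l]^r$. Then $\Delta c\in C$ has degree $O(l^{r+1})$ in $h_1,\ldots,h_r$, and each $t_i$ occurs in it with exponent between $-l$ and $l$. So these products span a space of dimension $O(l^{r(r+1)+s+r})$.
\end{proof}

\begin{lemma}\label{sparse}
If $0\neq F\in\Q[t_1^{\pm1},\ldots,t_s^{\pm1}]$ then $F(\pi(m))=0$ for only finitely many $m\in\Z^r$.
\end{lemma}
\begin{proof}
Write $F=\sum c_at^a$ with each $c_a\neq0$. If $F(\pi(m))=0$, choose a minimal vanishing subsum of $\sum c_a\pi(m)^a$ and divide it by one of its terms. By Theorem~\ref{unit}, there are distinct exponents $a,b$ of $F$ such that $\pi(m)^{a-b}$ lies in a finite set that depends only on $F$. As the $q_{ij}$ are distinct primes, the map $m\mapsto\pi(m)^{a-b}$ is injective.
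\end{proof}

\begin{lemma}\label{Ctor}
Let $W$ be a finitely generated $C$-module and let $i>r$. Then $\bigoplus_{m\in\Z^r}\Tor_i^C(W,k_m)$ is finite-dimensional.
\end{lemma}
\begin{proof}
Each summand is finite-dimensional. Let $Z$ be the set of prime ideals of $C$ at which $W$ has projective dimension greater than $r$. It is closed, being the non-free locus of an $r$th syzygy of $W$. As $C$ is regular, every prime in $Z$ has height greater than $r$, so $\dim Z\leq s-1$. Hence $t_1,\ldots,t_s$ are algebraically dependent on each component of $Z$, and some non-zero $F\in\Q[t_1,\ldots,t_s]$ vanishes on $Z$. By Lemma~\ref{sparse}, $Z$ contains only finitely many of the ideals $\m_m$. For all other $m$ the summand is zero.
\end{proof}

The passage from $C$ to $T$ uses a filtration of the kind introduced by Hall \cite{Hall}.

\begin{theorem}\label{finite}
Let $M$ be a finitely generated right or left $T(g)$-module and let $i>r$. Then $\Tor_i^C(M,k_0)$ is finite-dimensional.
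\end{theorem}
\begin{proof}
There is an anti-automorphism of $T(g)$ that fixes $C(g)$ pointwise and inverts each $z_j$, so we need only consider right modules. Then $M\simeq M'\otimes_TT(g)\simeq M'\otimes_CC(g)$ for some finitely generated $T$-module $M'$. As $\Tor$ commutes with localization, \eqref{switch} allows us to assume that $g=1$. By the long exact sequence, we may also assume that $M=uT$ is cyclic.

For $\mu\in\N^{2r}$, let $\bar\mu\in\Z^r$ have $j$th coordinate $\mu_j-\mu_{r+j}$. Order $\N^{2r}$ by total degree and then lexicographically, and set
\[M_\mu=\sum_{\nu\leq\mu}uz^{\bar\nu}C,\quad M_\mu^-=\sum_{\nu<\mu}uz^{\bar\nu}C,\quad L_\mu=\{c\in C:ucz^{\bar\mu}\in M_\mu^-\}.\]
The $C$-modules $M_\mu$ form an ascending sequence with union $M$. Each $L_\mu$ is an ideal of $C$ and $M_\mu/M_\mu^-\simeq C/\alpha^{-\bar\mu}(L_\mu)$. Applying $\alpha^{\bar\mu}$, we see that
\begin{equation}\label{dmu}
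d_\mu:=\dim\Tor_i^C(M_\mu/M_\mu^-,k_0)=\dim\Tor_i^C(C/L_\mu,k_{-\bar\mu}).
\end{equation}

As $M_\mu^-z^{\bar\nu}\subseteq M_{\mu+\nu}^-$, we have $L_\mu\subseteq L_{\mu+\nu}$. By Dickson's lemma, every infinite sequence in $\N^{2r}$ has an infinite subsequence that is non-decreasing in each coordinate. Since $C$ is Noetherian, it follows that there are only finitely many distinct ideals $L_\mu$. Also $M_\mu=M_\mu^-$ unless $\mu$ is the least element of $\N^{2r}$ with its value of $\bar\mu$. Therefore, by \eqref{dmu} and Lemma~\ref{Ctor}, $d:=\sum_\mu d_\mu$ is finite. By induction, $\dim\Tor_i^C(M_\mu,k_0)\leq d$ for all $\mu$, and the same bound holds for the direct limit $M$.
\end{proof}

\section{Simplicity of $E(N)$}
In this section $S$ is a simple Noetherian $\Q$-algebra and $N$ is a non-zero finitely generated reflexive right $S$-module, with dual $N^*=\Hom_S(N,S)$.

\begin{defns}
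For a right $S$-module $M$, let
\[\theta_M:M\otimes_SN^*\to\Hom_S(N,M)\]
be the natural map. We say that $N$ is {\it nearly projective} if $\theta_M$ has finite-dimensional kernel and cokernel for every finitely generated $M$, and the left module $N^*$ has the corresponding property.

The space $J(N)=N\otimes_SN^*$ is an associative algebra, possibly without an identity, under the product
\[(a\otimes b)(a'\otimes b')=a\,b(a')\otimes b'.\]
Let $B(N)=\Q\oplus J(N)$ be the algebra obtained by adjoining an identity. The map $\theta:=\theta_N$ is multiplicative and its image is an ideal of $\End_S(N)$. We set
\[E(N)=\Q+\im\theta\subseteq\End_S(N).\]
For $x\in J(N)$ we have $x(a\otimes b)=\theta(x)(a)\otimes b$ and $(a\otimes b)x=a\otimes b\theta(x)$. Hence
\begin{equation}\label{ann}
(\ker\theta)J(N)=J(N)(\ker\theta)=0.
\end{equation}
\end{defns}

\begin{notn}\label{ab}
As $S$ is simple, the trace ideal $N^*(N)$ is equal to $S$. So we can choose $a_1,\ldots,a_l\in N$ and $b_1,\ldots,b_l\in N^*$ with $\sum b_i(a_i)=1$. By appending pairs in which one entry is zero, we arrange that the $a_i$ generate $N$ and the $b_i$ generate $N^*$.
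\end{notn}

\begin{lemma}\label{present}
Suppose given a finite presentation of $S$, finite presentations of $N$ and $N^*$ on the generators $a_i$ and $b_i$, and the elements $b_i(a_j)\in S$. From these data one can compute a finite presentation of $B(N)$, and a finite presentation of $J(N)$ as an algebra in which no identity is required.
\end{lemma}
\begin{proof}
Consider the algebra
\[\Lambda=B(N\oplus S)=\begin{pmatrix}B(N)&N\\N^*&S\end{pmatrix}\]
and let $\varepsilon$ be the identity of the corner $S$. Let $\Lambda'$ be the algebra generated by $\varepsilon$, the generators $x$ of $S$, and the $a_i$ and $b_i$, subject to the relations
\begin{gather*}
\varepsilon^2=\varepsilon,\quad\varepsilon x=x\varepsilon=x,\\
a_i=(1-\varepsilon)a_i\varepsilon,\quad b_i=\varepsilon b_i(1-\varepsilon),\quad b_ia_j=b_i(a_j),
\end{gather*}
together with the defining relations of $S$, $N$ and $N^*$. Here the identity of $S$ is always written as $\varepsilon$. There is an evident homomorphism $\Lambda'\to\Lambda$.

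The relations also give linear maps from $S$, $N$, $N^*$ and $N\otimes_SN^*$ to $\Lambda'$. Together with $1\mapsto1$, these define a linear map $\Lambda\to\Lambda'$. Its image contains the generators and, by the relations $b_ia_j=b_i(a_j)$, is closed under multiplication, so it is surjective. The composite $\Lambda\to\Lambda'\to\Lambda$ is the identity, so $\Lambda'\simeq\Lambda$. Lemma~\ref{corner}, with $\eta=1-\varepsilon$, $u_i=b_i$ and $v_i=a_i$, now presents $B(N)=\eta\Lambda\eta$.

The homomorphism $\chi:\Lambda\to\Q$ that sends each of the above generators to $0$ has kernel $J(N)$ on $B(N)$. Replace each generator $y$ of $B(N)$ by $y-\chi(y)$. The relations then have no constant terms, and they present $J(N)$.
\end{proof}

\begin{theorem}\label{EN}
Suppose that $N$ is nearly projective.
\begin{enumerate}
\item The algebras $E(N)$ and $B(N)$ are Noetherian, of Gelfand--Kirillov dimension at most $\GK S$.
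\item $E(N)$ is simple if and only if $N$ is projective, and this holds if and only if $\theta$ is surjective.
\item If $N$ is projective then $J(N)\simeq E(N)$ and $B(N)\simeq\Q\times E(N)$. Otherwise $B(N)/\ker\theta\simeq E(N)$ and $E(N)/\im\theta\simeq\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $E=E(N)$ and let $U$ be a right ideal of $E$. The submodule $M=\sum_{u\in U}u(N)$ of $N$ is equal to $u_1(N)+\ldots+u_m(N)$ for some $u_i\in U$. Inside $\Hom_S(N,M)$ we have
\[\im\theta_M=\sum u_i\im\theta\subseteq\sum u_iE\subseteq U.\]
As $\coker\theta_M$ is finite-dimensional, so is $U/\sum u_iE$. Thus $U$ is finitely generated and $E$ is right Noetherian. Because $N$ is reflexive, transposition identifies $E$ with the algebra constructed in the same way from the left module $N^*$, with endomorphisms written on the right. So $E$ is also left Noetherian.

The algebra $\End_S(N)$ is a homomorphic image of a subalgebra of $M_l(S)$, whence $\GK E\leq\GK S$. The surjection $B(N)\to E$ has a kernel of dimension at most $1+\dim\ker\theta$, so both conclusions pass to $B(N)$.

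(2) Let $0\neq x\in\End_S(N)$. As $N$ is reflexive, $N^*(xN)$ is a non-zero ideal of $S$, and so is equal to $S$. Hence $(\im\theta)x(\im\theta)=\im\theta$, and every non-zero ideal of $E$ contains the non-zero ideal $\im\theta$. Thus $E$ is simple if and only if $1\in\im\theta$, that is, if and only if $\theta$ is surjective. By the dual basis lemma, this is equivalent to the projectivity of $N$.

(3) If $N$ is projective then $\theta$ is bijective. In this case $J(N)$ has an identity element, and so is a direct factor of $B(N)$. Otherwise $E=\Q\oplus\im\theta$.
\end{proof}

\section{Undecidability}
\begin{notn}
Let $K_\bullet$ be the Koszul complex over $C$ on the $n$ generators $h_1,\ldots,h_r,t_1-1,\ldots,t_s-1$ of $\m_0$. It is a free resolution of $k_0$. Let $\Omega_0=k_0$ and, for $1\leq j\leq n$, let
\[\Omega_j=\im(K_j\to K_{j-1})\simeq\coker(K_{j+1}\to K_j).\]
For a $C$-module $M$, write $H^j(M)=\Ext_C^j(k_0,M)$. By the self-duality of the Koszul complex, $H^j(M)\simeq\Tor^C_{n-j}(M,k_0)$, and $H^j(C)=0$ for $j<n$.

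Let $N_j=\Omega_j\otimes_CT$. For any right $T$-module $N$, write $N(g)=N\otimes_TT(g)$. If $N$ is finitely generated then $N(g)^*=T(g)\otimes_TN^*$, by flatness.
\end{notn}

\begin{lemma}\label{near}
Let $j\in\{r+2,r+3\}$. The $T(g)$-module $N_j(g)$ is reflexive and nearly projective. For each right $T(g)$-module $M$, the map $\theta_M$ associated with $N_j(g)$ has kernel $H^{j-1}(M)$ and cokernel $H^j(M)$.
\end{lemma}
\begin{proof}
The dual complex $K_\bullet^*$ is exact in degrees less than $n$, so
\[\Omega_j^*=\im(K_{j-1}^*\to K_j^*)\simeq\coker(K_{j-2}^*\to K_{j-1}^*).\]
The first description and self-duality show that $\Omega_j^*\simeq\Omega_{n+1-j}$. Dualizing the second shows that $\Omega_j$ is reflexive. As $T(g)$ is flat over $C$ on both sides, $N_j(g)$ is reflexive with dual $T(g)\otimes_C\Omega_j^*$.

Thus $\theta_M$ is the natural map $M\otimes_C\Omega_j^*\to\Hom_C(\Omega_j,M)$. This is the map
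\[\coker(M\otimes K_{j-2}^*\to M\otimes K_{j-1}^*)\longrightarrow\ker(M\otimes K_j^*\to M\otimes K_{j+1}^*)\]
induced by the differential, so its kernel and cokernel are as stated. Since $n-j>r$, Theorem~\ref{finite} shows that they are finite-dimensional when $M$ is finitely generated. Finally $n+1-j\in\{r+2,r+3\}$, so the same argument applies to the dual and to left modules.
\end{proof}

\begin{lemma}\label{values}
Let $0\leq i\leq l<n$. Then $H^i(N_l(g))=0$ if $i<l$, and $H^l(N_l(g))\simeq k_0\otimes_CC(g)$.
\end{lemma}
\begin{proof}
We have $H^i(N_l(g))=H^i(N_l)\otimes_CC(g)$, and $N_l=\bigoplus_m\Omega_l\otimes z^m$ as a right $C$-module. The module $\Omega_l$ is locally free away from $\m_0$. For $m\neq0$, the summand $\Omega_l\otimes z^m$ is the twist of $\Omega_l$ by an automorphism that moves $\m_0$. It is therefore free at $\m_0$ and, as $i<n$, contributes nothing to $H^i$. So $H^i(N_l)=H^i(\Omega_l)$. The exact sequences $0\to\Omega_j\to K_{j-1}\to\Omega_{j-1}\to0$ give $H^i(\Omega_l)\simeq H^{i-l}(k_0)$, which is $0$ if $i<l$ and $k_0$ if $i=l$.
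\end{proof}

To obtain domains we need a module of rank one. The noncommutativity of $T$ allows us to split off the rest of $N_{r+2}$.

\begin{lemma}\label{rankone}
There is a non-zero right ideal $I$ of $T$ such that $N_{r+2}$ is isomorphic to the direct sum of $I$ and a free module.
\end{lemma}
\begin{proof}
Write $h=h_1$ and $z=z_1$. Over $C[h^{-1}]$, a change of basis turns $K_\bullet$ into the Koszul complex on $1,0,\ldots,0$. So $\Omega_{r+2}[h^{-1}]$ is free, of rank $\rho\geq1$ say. As $\Omega_{r+2}$ is torsion-free, we may assume that $h^dC^\rho\subseteq\Omega_{r+2}\subseteq C^\rho$ for some $d\geq1$. Then $h^dT^\rho\subseteq N_{r+2}\subseteq T^\rho$. Define a homomorphism of right modules $\phi:N_{r+2}\to T^{\rho-1}$ by
\[\phi(x_1,\ldots,x_\rho)=(x_i+z^ix_\rho)_{1\leq i<\rho}.\]
Its image contains $h^dT^{\rho-1}$. For $1\leq j<\rho$, the Chinese remainder theorem gives $c_j\in h^d\Q[h]$ such that $c_j\equiv\delta_{ij}\bmod(h-i)^d$ for $1\leq i<\rho$. Then
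\[z^ic_j=c_j(h+i)z^i\equiv\delta_{ij}z^j\bmod h^dT.\]
So, modulo $h^dT^{\rho-1}$, the element $\phi(0,\ldots,0,c_j)z^{-j}$ is the $j$th standard basis vector. Hence $\phi$ is surjective, and it splits. Its kernel has rank one and embeds in $T$ through the last coordinate.
\end{proof}

\begin{notn}\label{ge}
Fix a recursively enumerable set $\HH\subseteq\N$, and let $\Phi$ and $l$ be as in Theorem~\ref{dprm}. Take $r=l+2$ and, for $e\in\N$, let
\[g_e=h_1^2+\Phi(e,h_3,\ldots,h_r)^2.\]
Then $g_e\neq0$, and $g_e$ has a zero in $\Z^r$ if and only if $e\in\HH$.

Let $N$ be a fixed non-zero finitely generated reflexive $T$-module. Choose the data of Lemma~\ref{present} for $T$ and $N$, once and for all. The same elements $a_i$ and $b_i$, the same module relations and the same values $b_i(a_j)$ serve for every $N(g_e)$. Only the relations $wg_e=g_ew=1$ of Lemma~\ref{Tg} depend on $e$. Thus finite presentations of $B(N(g_e))$ and $J(N(g_e))$ can be computed from $e$.
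\end{notn}

We can now prove the main results. The algebras in both theorems have Gelfand--Kirillov dimension at most $r(r+1)+n$, by Lemma~\ref{Tg} and Theorem~\ref{EN}.

\begin{theorem}\label{main1}
There is an algorithm which, given $e\in\N$, produces a finite subset of $D$, generating a subalgebra $E_e$, and a finite presentation of an algebra $B_e$, such that
\begin{enumerate}
\item $E_e$ is a finitely presented Noetherian domain and $B_e$ is Noetherian;
\item if $e\in\HH$ then $E_e$ is simple and $B_e\simeq\Q\times E_e$;
\item if $e\notin\HH$ then $E_e$ has an ideal of codimension one and $B_e\simeq E_e$.
\end{enumerate}
In particular, $E_e$ is simple if and only if $e\in\HH$.
\end{theorem}
\begin{proof}
Let $I$ be as in Lemma~\ref{rankone}, write $g=g_e$, and set $E_e=E(I(g))$ and $B_e=B(I(g))$. By Lemmas~\ref{near} and \ref{values}, the map $\theta$ for $N_{r+2}(g)$ is injective with cokernel $k_0\otimes_CC(g)$. So, by \eqref{switch}, $N_{r+2}(g)$ is projective if and only if $e\in\HH$. The module $I(g)$ is a direct summand of $N_{r+2}(g)$ with a free complement. It is therefore reflexive and nearly projective, its map $\theta$ is injective, and it is projective if and only if $e\in\HH$.

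Theorem~\ref{EN} now gives (2), (3), the last assertion and the Noetherian condition. A presentation of $B_e$ is provided by Notation~\ref{ge}. Being a factor of the finitely presented Noetherian algebra $B_e$, the algebra $E_e$ is finitely presented.

Identify $I(g)$ with $IT(g)$, and identify $I^*$ with $\{x\in D:xI\subseteq T\}$. Then $\End_{T(g)}(I(g))$ is a subalgebra of $D$, so $E_e$ is a domain. With $a_i\in I$ and $b_i\in I^*$ as in Notation~\ref{ab}, $E_e=\Q+\sum_{i,j}a_iT(g)b_j$. For $x,y\in T(g)$,
\[a_ixyb_j=\sum_k(a_ixb_k)(a_kyb_j).\]
Hence $E_e$ is generated by the elements $a_ixb_j$, where $x$ runs through $1$, the generators of $T$, and $g_e^{-1}$. These can be computed from $e$.
\end{proof}

\begin{theorem}\label{main2}
There is an algorithm which, given $e\in\N$, produces a finite presentation of a Noetherian algebra $B'_e$, an element $c_e\in B'_e$, and a finite presentation of an algebra $J_e$ in which no identity is required, such that
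\begin{enumerate}
\item $B'_e$ is obtained from $J_e$ by adjoining an identity;
\item if $e\in\HH$ then $c_e=0$, $J_e$ is simple and $B'_e\simeq\Q\times J_e$;
\item if $e\notin\HH$ then $c_e\neq0$, and $\Q c_e$ is a proper ideal of $J_e$, and an ideal of $B'_e$, with square zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=N_{r+2}\oplus N_{r+3}$, write $g=g_e$, and set $B'_e=B(N(g))$ and $J_e=J(N(g))$. By Lemma~\ref{near}, $N(g)$ is nearly projective. So $B'_e$ is Noetherian, and the presentations are provided by Notation~\ref{ge}. Moreover
\[\ker\theta=\bigoplus_{j,l}H^{j-1}(N_l(g))\quad\text{and}\quad\coker\theta=\bigoplus_{j,l}H^j(N_l(g)),\]
where $j$ and $l$ run through $\{r+2,r+3\}$. By Lemma~\ref{values}, the only term in the first sum that can be non-zero is
\[H^{r+2}(N_{r+2}(g))=H^{r+2}(N_{r+2})\otimes_CC(g)\simeq k_0\otimes_CC(g).\]
The same calculation over $T$ itself shows that the kernel of $\theta$ on $J(N)$ is one-dimensional. Fix an element $c$ that spans it, and let $c_e$ be the image of $c$ in $J_e$. The identifications above commute with localization, so $\ker\theta=\Q c_e$. An expression for $c$ in the generators of $B(N)$ is also an expression for each $c_e$.

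If $e\in\HH$ then, by \eqref{switch}, every $H^i(N_l(g))=H^i(N_l)\otimes_CC(g)$ is zero, because $H^i(N_l)$ is annihilated by $\m_0$. So $\theta$ is bijective and (2) follows from Theorem~\ref{EN}. If $e\notin\HH$ then $c_e\neq0$ by \eqref{switch}, and (3) follows from \eqref{ann} and the fact that $\theta\neq0$.
\end{proof}

The right and left algebra ideals of $J_e$ are right and left ideals of $B'_e$, so $J_e$ is a Noetherian algebra. Taking $\HH$ to be non-recursive, we obtain the results stated in the introduction.

\begin{cor}\label{undec}
For finitely presented Noetherian $\Q$-algebras of finite Gelfand--Kirillov dimension:
\begin{enumerate}
\item no algorithm decides simplicity for those that are subalgebras of $D$, given by finite generating sets;
\item the properties of being prime, semiprime, a domain, or a finite direct product of simple algebras are all undecidable;
\item the uniform word problem is unsolvable, although each such algebra has solvable word problem;
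\item simplicity is undecidable if no identity is required.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) use $E_e$. For (2) use $B'_e$ in the case of semiprimeness and $B_e$ in the other cases. For (3) use $c_e\in B'_e$ and Theorem~\ref{wp}, and for (4) use $J_e$.
\end{proof}

\begin{rmk}\label{open}
Suppose that $\HH$ is not recursive. Although each $E_e$ is finitely presented, no algorithm computes a finite presentation of $E_e$ from its generators. For, given a presentation, commutative Gr\"obner bases would decide whether $E_e$ has a non-zero commutative factor, and this happens if and only if $e\notin\HH$. A similar phenomenon for groups was found by Bridson and Wilton \cite{BW}. Thus our examples leave open the question of whether simplicity is decidable for Noetherian algebras with identity that are given by finite presentations.
\end{rmk}

\section{Examples}
\begin{example}[{\bf Ambiskew polynomial rings}]
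Let $R_e=R(E_e,\id,1,1)$, in the notation of \cite{JW}. This is the Noetherian domain generated over $E_e$ by elements $x$ and $y$ that commute with $E_e$ and satisfy $xy-yx=1$. It is singular, because $u-\id(u)\neq1$ for all $u\in E_e$, and $v^{(m)}=m$ is a unit for all $m\geq1$. By \cite[Theorem 3.10]{JW}, $R_e$ is simple if and only if $E_e$ is simple, that is, if and only if $e\in\HH$. So the condition on the coefficient ring in that theorem cannot be replaced by an effective test, even for coefficient rings that are Noetherian domains given by generators in $D$.
\end{example}

\begin{example}[{\bf Right ideals in a single simple ring}]
Let $\HH$ be non-recursive, let $\Phi$ and $r$ be as in Notation~\ref{ge}, and let
\[g=\bigl(h_1(h_2+3)-1\bigr)^2+\Phi(h_2,h_3,\ldots,h_r)^2.\]
For $e\in\N$, let $\lambda=1/(e+3)$ and let $U_e$ be the right ideal of $T(g)$ generated by
\[h_1-\lambda,\ h_2,\ \ldots,\ h_r,\ t_1-1,\ \ldots,\ t_s-1.\]
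As in \eqref{switch}, $1\in U_e$ if and only if $g(\lambda+m_1,m_2,\ldots,m_r)=0$ for some $m\in\Z^r$. The first square vanishes if and only if
\[\bigl(1+m_1(e+3)\bigr)(m_2+3)=e+3.\]
The first factor then divides $e+3$ and is coprime to it, so it is $\pm1$. This forces $m_1=0$ and $m_2=e$. Hence $1\in U_e$ if and only if $e\in\HH$. Thus $T(g)$ is a finitely presented simple Noetherian domain, with solvable word problem, in which no algorithm decides whether a finite set generates a proper right ideal. This contrasts with the algebras of \cite{KW}.
\end{example}

\begin{example}[{\bf Arithmetical statements}]
Let $\HH=\N$ if Goldbach's conjecture is false and $\HH=\emptyset$ if it is true. A search for a counterexample enumerates $\HH$, and Theorem~\ref{main1} yields a finitely presented Noetherian domain $E_0$ that is simple if and only if the conjecture is false. The same applies to any statement asserting that a given search never ends, including the consistency of Zermelo--Fraenkel set theory.
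\end{example}

\end{document}
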